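\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ob}{ob}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
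\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tor}{\mathrm{tor}}

\begin{document}

\title{Finite generation of the rings of Hermitian and orthogonal modular forms with integral Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the graded ring of Hermitian modular forms with integral
Fourier coefficients is finitely generated over \(\Z\), for every imaginary
quadratic field and every degree \(n\ge2\). We prove the same for orthogonal
modular forms on \(2U\oplus L\), where \(L\) is any positive definite even
lattice. This includes paramodular forms of degree 2 and every level.
If \(L\) is not maximal at \(p\), the usual integral model has extra
components modulo \(p\) which the Fourier expansion does not see. We construct
modular forms with poles along these components and use them to contract the
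components. As an application, one integer clears the denominators in the
Hermitian lifts of integral Siegel modular forms of all weights.
\end{abstract}

\section{Introduction}

Let \(K\) be an imaginary quadratic field with ring of integers \(\cO_K\), and
let \(n\ge2\). We write \(B(K,n)\) for the graded \(\Z\)-algebra of Hermitian
modular forms on \(\mathrm{SU}_{n,n}(\cO_K)\) with integral Fourier
coefficients. Let \(L\ne0\) be a positive definite even lattice and \(U\) the
hyperbolic plane. We write \(B(L)\) for the corresponding algebra for the
discriminant kernel in \(\mathrm{SO}^+(2U\oplus L)\). These algebras are
finitely generated after tensoring with \(\C\), by Baily and Borel. We ask
whether they are finitely generated over \(\Z\).

For Siegel modular forms of level 1, Igusa~\cite{Igusa} found generators over
\(\Z\) in degree 2, and Faltings and Chai~\cite[V.2]{FC} proved finite
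generation in every degree. For symmetric Hermitian modular forms of degree 2
over \(\Q(i)\), Kikuta and Nagaoka~\cite{KN} found generators over
\(\Z_{(p)}\) for \(p\ge5\), and Kikuta~\cite{K1,K2} found generators over
\(\Z\). These computations begin with the structure of the ring over \(\C\),
which is known in few cases. At primes of good reduction, finite generation
over \(\Z_{(p)}\) follows from the compactifications of Lan~\cite{Lan} and
Madapusi Pera~\cite{MP}. Howard and Madapusi Pera~\cite{HM} developed an
integral \(q\)-expansion principle for maximal lattices. Our result has no
condition on the prime or on the discriminant.

\begin{Thm}\label{thm:main}
The following graded \(\Z\)-algebras are finitely generated.
\begin{enumerate}[(1)]
\item \(B(K,n)\), for every imaginary quadratic field \(K\) and every \(n\ge2\).
\item \(B(L)\), for every positive definite even lattice \(L\ne0\).
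\end{enumerate}
In particular, the ring of paramodular forms of degree 2 and any given level
with integral Fourier coefficients is finitely generated over \(\Z\).
\end{Thm}

For each prime \(p\) we construct a projective model of the modular variety
whose fibre at \(p\) is irreducible. In case (1) the usual model has this
property. For odd ramified \(p\) its local structure was studied by Pappas and
Rapoport~\cite{PR}, and our argument also covers \(p=2\). In case (2) the usual
model fails whenever \(L\) is not maximal at \(p\). We show that its extra
components are supported on divisors with negative normal bundle, and we
contract them. The construction is an analogue in mixed characteristic of
Looijenga's compactification of an arrangement complement~\cite{Loo}.
For irreducibility results on special cycles of low codimension, proved by a
different method, see Madapusi~\cite{Mad}. Our proof gives no explicit bound
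for the weights of the generators.

Section~\ref{sec:prelim} introduces the models and reduces the theorem to a
statement about their singularities. Section~\ref{sec:herm} treats the
Hermitian case. In Section~\ref{sec:special} we describe the extra components
in the orthogonal case, and in Section~\ref{sec:forms} we construct the forms
which contract them. Section~\ref{sec:app} contains the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modular forms and their Fourier expansions}\label{sec:def}

In the \emph{Hermitian case} put \(d=n^2\),
\(J=\left(\begin{smallmatrix}0&-1_n\\1_n&0\end{smallmatrix}\right)\) and
\[
 \mathbb H=\{Z\in M_n(\C)\mid (Z-{}^t\overline Z)/2i>0\},\quad
 \Gamma=\{\gamma\in\mathrm{SL}_{2n}(\cO_K)\mid{}^t\overline\gamma J\gamma=J\}.
\]
The factor of automorphy is \(j(\gamma,Z)=\det(CZ+D)\), where \((C\ D)\) is the
lower half of \(\gamma\).

In the \emph{orthogonal case} put \(d=\rank L+2\) and
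\(M=(\Z e+\Z f)\oplus U\oplus L\), where \(Q(e)=Q(f)=0\) and \((e,f)=1\).
Let \(\mathbb H\) be one component of
\(\{Z\in(U\oplus L)\otimes\C\mid Q(\operatorname{Im}Z)<0\}\). We identify \(Z\)
with the line through \(w(Z)=Z+f-Q(Z)e\). The group \(\Gamma\) consists of the
elements of \(\mathrm{SO}(M)\) which preserve \(\mathbb H\) and act trivially
on \(M^\vee/M\), and \(j\) is defined by \(\gamma w(Z)=j(\gamma,Z)w(\gamma Z)\).
For \(L=\langle2t\rangle\) this is the paramodular group of level \(t\) modulo
\(\pm1\) \cite{GH}.

In both cases \(\mathbb H\) is a tube domain of dimension \(d\ge3\). Let
\(M_k(\Gamma)\) be the space of holomorphic functions with
\(F(\gamma Z)=j(\gamma,Z)^kF(Z)\) for \(\gamma\in\Gamma\). Such a function has an
expansion \(\sum_Ta_F(T)q^T\), where \(T\) runs over the semipositive elements
in the dual of the lattice of translations. Let \(B_k\) be the group of forms
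with all \(a_F(T)\in\Z\), and put \(B=\bigoplus_kB_k\). By the \(q\)-expansion
principle over \(\Q\), the space \(M_k(\Gamma)\) is spanned by forms with
rational coefficients (\cite[\S\S9--10]{Shi}, \cite[\S4]{HM}).

\begin{Rem}\label{rem:inv}
By Noether's theorem, Theorem~\ref{thm:main} also holds for the invariants of
any finite group of automorphisms of \(B\). The ring of symmetric forms in
\cite{K2} is of this kind. The group is generated by \(Z\mapsto{}^tZ\) and
conjugation by \(\operatorname{diag}(i,1)\).
\end{Rem}

\subsection{The embedding in a Siegel half-space}\label{sec:embed}

In the Hermitian case put \(H=\cO_K^{2n}\), and let \(H=H_0\oplus H_1\) be the
splitting into the first and last \(n\) coordinates.

In the orthogonal case embed \(L\) primitively in a positive definite even
unimodular lattice \(\widetilde L\) \cite{Nik}, and put
\[
 \widetilde M=2U\oplus\widetilde L,\qquad \Lambda=M^\perp\subset\widetilde M.
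\]
Let \(H\) be the Clifford algebra of \(\widetilde M\). Since \(ef+fe=1\), it is
the direct sum of \(H_0=eH\) and \(H_1=fH\). The group \(\Gamma\) is the
pointwise stabilizer of \(\Lambda\) in \(\mathrm{SO}^+(\widetilde M)\). We
replace it by its double cover in \(\mathrm{Spin}(\widetilde M)\), which acts on
\(H\) by left multiplication. This does not change \(B\).

In both cases \(\mathbb H\) carries a \(\Gamma\)-equivariant family of polarized
abelian varieties \(A\) with \(H_1(A,\Z)=H\). In the orthogonal case it is the
Kuga--Satake family. By Zarhin's trick \((A\times A^\vee)^4\) is principally
polarized. Let \(g\) be its dimension. We obtain a homomorphism from \(\Gamma\)
to the Siegel modular group of degree \(g\), and an equivariant embedding of
\(\mathbb H\) in the Siegel half-space. In a symplectic basis adapted to
\(H_0\oplus H_1\) the embedding is linear, because it commutes with translations
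and dilations. Hence Siegel modular forms with integral coefficients restrict
to elements of \(B\). Let \(B^{\mathrm{res}}\subset B\) be the ring of these
restrictions. The map of Baily--Borel compactifications is finite, so every
modular form on \(\Gamma\) is integral over \(B^{\mathrm{res}}\otimes\C\).

\subsection{Integral models}\label{sec:models}

Fix a prime \(p\) and an integer \(N\ge3\) prime to \(p\). Let \(\Gamma'\) be the
kernel of the action of \(\Gamma\) on \(H/NH\), and put
\(X=\Gamma'\backslash\mathbb H\). Take a sufficiently large number field
\(E\subset\C\), over which \(X\), its cusps and the endomorphisms of \(A\) are
defined. Let \(\oo\) be the localization of its ring of integers at a prime
\(\mathfrak p\mid p\). A subscript \(s\) denotes the special fibre of an
\(\oo\)-scheme, and \(\F=\overline{\F}_p\).

Let \(\cX^\circ\), \(\cX\) and \(\cX^\tor\) be the normalizations in \(X\) of the
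Siegel moduli scheme of degree \(g\) and level \(N\) over \(\oo\), of its minimal
compactification, and of a projective toroidal compactification. A power of
the Hodge line bundle gives an ample line bundle \(\cL\) on \(\cX\). Its
sections over \(\C\) are the modular forms on \(\Gamma'\) of some weight
\(\kappa>0\). The group \(\Gamma/\Gamma'\) acts on \((\cX,\cL)\).

Over a normal noetherian base, a homomorphism between the generic fibres of
two semi-abelian schemes extends \cite[I.2.7]{FC}. Thus the direct factor
\(A\), with its endomorphisms, extends to an abelian scheme on \(\cX^\circ\) and
to a semi-abelian scheme on \(\cX^\tor\).

We use the following results of Madapusi Pera~\cite[Theorems~1 and~3]{MP}.
They require no hypothesis at \(p\), and they are preserved by extension of
scalars to \(\oo\) followed by normalization.
\begin{enumerate}[(C1)]
\item The Baily--Borel strata extend to strata of \(\cX\) which are flat over
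\(\oo\). The boundary of \(\cX_s\) therefore has dimension \((n-1)^2\) in the
Hermitian case and 1 in the orthogonal case. Both numbers are at most \(d-2\).
\item The map \(\cX^\tor\to\cX\) is an isomorphism over \(\cX^\circ\), and the
boundary of \(\cX^\tor\) is flat over \(\oo\). Along a stratum lying over a
0-dimensional cusp, the completion of \(\cX^\tor\) is that of a torus embedding
over \(\oo\).
\item In the orthogonal case let \(Y\subset\cX\) be a stratum of relative
dimension 1. It is a normal model of a modular curve, and its preimage is a
divisor \(C\subset\cX^\tor\). The completion of \(\cX^\tor\) along \(C\) is the
completion of a line bundle over \(C\) along its zero section. The scheme \(C\)
is normal and is finite over an abelian scheme \(P\to Y\), which is pulled back
from the Siegel boundary.
\end{enumerate}
In (C3) the generic fibre \(C_E\) is a Kuga variety. Over a finite cover of
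\(Y_E\) it becomes an abelian scheme of relative dimension \(d-2\), and
\(C_E\to P_E\) becomes a homomorphism followed by translation by a torsion
section.

\subsection{The valuation defined by the Fourier expansion}

For a Fourier series with coefficients in \(E\), put
\(v(F)=\inf_T\ord_{\mathfrak p}a_F(T)\).

\begin{Lem}\label{lem:gauss}
\begin{enumerate}[(1)]
\item Modular forms on \(\Gamma'\) with coefficients in \(E\) satisfy
\(v(F)>-\infty\) and \(v(FG)=v(F)+v(G)\).
\item Those of weight \(\kappa j\) are the sections of \(\cL^j\) on \(\cX_E\).
There is an irreducible component \(X_\infty\) of \(\cX_s\) such that \(v(F)\) is
the order of such a section along \(X_\infty\).
\item \(B_k\otimes\C=M_k(\Gamma)\) for every \(k\).
\end{enumerate}
\end{Lem}

\begin{proof}
At the standard Siegel cusp, the toric coordinates are the Fourier monomials.
The Hodge vector bundle has a basis there in which the expansion of a section
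is its Fourier expansion \cite[V.1]{FC}. Our embedding is linear, so these
monomials restrict to monomials \(q^T\). By (C2), \(\cX^\tor\) has a point over
the standard cusp with complete local ring
\begin{equation}\label{eq:cusp}
 R_\infty=\widehat\oo[[\,q^T\mid T\in\sigma^\vee\,]],
\end{equation}
where \(\sigma\) is a rational cone of dimension \(d\). The quotient
\(R_\infty/\mathfrak pR_\infty\) is a normal domain. So exactly one component of
the special fibre passes through this point, and the order along it is \(v\).
This component meets \(\cX^\circ\). Since the expansion map is injective and
commutes with extension of scalars, we obtain (2).

On the generic fibre, the line bundle of weight 1 is a subbundle of a tensor
power of the Hodge vector bundle. The exponent is \(n\) in the Hermitian case
and 2 in the orthogonal case. In the above basis this subbundle is spanned by
a constant tensor. Thus a form of any weight with coefficients in \(E\) lies
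in \(R_\infty[1/p]\), which proves (1).

If \(F\in M_k(\Gamma)\) has rational coefficients, then \(cF\) is integral over
\(B^{\mathrm{res}}\) for some integer \(c>0\). By (1) we have \(v(cF)\ge0\) for
every \(p\). Hence \(cF\in B_k\), and (3) follows.
\end{proof}

\subsection{A criterion for finite generation}

\begin{Prop}\label{prop:crit}
Suppose that for every \(p\) there are an integral normal projective
\(\oo\)-scheme \(\cX'\), an ample line bundle \(\cL'\) on it, and an integer
\(m>0\) with the following properties.
\begin{enumerate}[(1)]
\item The pairs \((\cX',\cL')\) and \((\cX,\cL^m)\) agree on a common open
subscheme \(\cU\). It contains both generic fibres and the generic point of
\(X_\infty\), and it is stable under \(\Gamma\).
\item \(\cX'_s\) is smooth outside a closed subset of dimension at most \(d-2\).
\end{enumerate}
Then each \(\cX'_s\) is irreducible, and \(B\) is finitely generated over \(\Z\).
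\end{Prop}

\begin{proof}
\textit{One prime.}
The ring \(R=\bigoplus_jH^0(\cX',\cL'^j)\) is a normal finitely generated
\(\oo\)-algebra of dimension \(d+2\). Its completion at the homogeneous maximal
ideal is a domain. Apply Grothendieck's connectedness theorem
\cite[XIII.2.1]{SGA2} to this completion and a uniformizer of \(\oo\). It shows
that \(\cX'_s\), which has pure dimension \(d\), cannot be disconnected by
removing a closed subset of dimension at most \(d-2\). By (2), \(\cX'_s\) is
irreducible.

Its generic point is that of \(X_\infty\). By normality and
Lemma~\ref{lem:gauss}, \(R_j\) consists of the forms of weight \(\kappa mj\) on
\(\Gamma'\) with coefficients in \(\oo\). It also equals \(H^0(\cU,\cL^{mj})\),
so the finite group \(\Gamma/\Gamma'\) acts on \(R\). The ring of invariants is
finitely generated, and it is \(\bigoplus_jB_{\kappa mj}\otimes\oo\). By faithful
flatness, \(\bigoplus_jB_{\kappa mj}\otimes\Z_{(p)}\) is finitely generated over
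\(\Z_{(p)}\). The domain \(B\otimes\Z_{(p)}\) is integral over this ring and lies
in a finite extension of its field of fractions. By finiteness of integral
closure, \(B\otimes\Z_{(p)}\) is finitely generated.

\textit{Almost all primes.}
Choose a finitely generated graded subring \(B'\subset B\) with
\(B'\otimes\Q=B\otimes\Q\). Since \(B'\otimes\C\) is a domain of dimension
\(d+1\), so is \(B'/pB'\) for almost all \(p\). Choose algebraically independent
\(F_0,\dots,F_d\in B'\) of the same weight. Their Jacobian, the determinant
formed from the \(F_i\) and their \(d\) partial derivatives divided by
\(2\pi i\), is a nonzero series with integral coefficients. It stays nonzero
modulo almost all \(p\), and then the \(F_i\) are algebraically independent in
\(B/pB\). For such \(p\) the map \(B'/pB'\to B/pB\) is injective, by comparison
of dimensions. Hence \(B'\otimes\Z_{(p)}=B\otimes\Z_{(p)}\).

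For each of the remaining primes, adjoin to \(B'\) finitely many elements of
\(B\) which generate \(B\otimes\Z_{(p)}\). The resulting ring is \(B\).
\end{proof}

\section{Generation in the Hermitian case}\label{sec:herm}

\subsection{A quadratic form on de Rham cohomology}

Let \(\delta\) be a square root of the discriminant of \(K\). On \(H\) put
\[
 b(x,y)=\operatorname{Tr}_{K/\Q}(\delta^{-1}\,{}^t\overline xJy).
\]
This form is symmetric and unimodular, and
\(b(\alpha x,y)=b(x,\overline\alpha y)\) for \(\alpha\in\cO_K\). It is even,
since \(H_0\) and \(H_1\) are isotropic. It respects the Hodge structure, so it
defines an isomorphism \(\beta\colon A\to A^\vee\). Up to sign, \(\beta\delta\)
is the polarization.

Consider the moduli scheme over \(\oo\) of abelian schemes with an
\(\cO_K\)-action, such an isomorphism \(\beta\), and a level \(N\) structure. It
is finite over the Siegel moduli scheme, and \(X\) is a connected component of
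its generic fibre. Let \(\cZ\) be the closure of \(X\) in it. Then \(\cX^\circ\)
is the normalization of \(\cZ\).

For \(z\in\cZ(\F)\) put \(\cH=H^1_{\mathrm{dR}}(A_z)\), and let \(\cF\subset\cH\)
be the Hodge filtration. We also write \(b\) for the perfect symmetric forms
which \(\beta\) induces on cohomology. By Grothendieck--Messing theory, a
tangent vector of \(\cZ_s\) at \(z\) is determined by an \(\cO_K\)-linear map
\(\varphi\colon\cF\to\cH/\cF\). Equivalently, it is determined by the bilinear
form \(\theta(x,y)=b(\varphi x,y)\) on \(\cF\), which satisfies
\begin{equation}\label{eq:theta}
 \theta(x,y)=-\theta(y,x),\qquad \theta(\alpha x,y)=\theta(x,\overline\alpha y).
\end{equation}

\begin{Lem}\label{lem:even}
The form \(\theta\) is alternating. For every lift of \(z\) to a point of \(\cZ\)
over the ring of integers of a \(p\)-adic field, the form \(b\) on the de Rham
cohomology of the lift is even.
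\end{Lem}

\begin{proof}
Only \(p=2\) needs an argument. Since \(H\) is even and unimodular, its group
\(G\) of proper orthogonal similitudes is connected reductive over \(\Z_p\).
Write \(G\) as the stabilizer of a family of tensors which includes
\(b\otimes b^{-1}\). Galois acts on the Tate module of a lift by unitary
similitudes, hence through \(G(\Z_p)\).

We use two results of Kisin~\cite[\S\S1.3--1.5]{Kisin}, proved for \(p=2\) by Kim
and Madapusi Pera~\cite{KMP}. First, the Dieudonn\'e module \(\mathbb D\) of
\(A_z\) and the de Rham cohomology of the lift are isomorphic, with their
tensors, to scalar extensions of \(H^\vee\). These isomorphisms preserve \(b\) up
to a unit, so \(b\) is even on both modules. The resulting subgroup
\(G_{\mathbb D}\subset\mathrm{GL}(\mathbb D)\) is the group of proper similitudes
of \((\mathbb D,b)\), and does not depend on the lift. Second, the lift is a
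point of Faltings' formally smooth deformation space for \(G_{\mathbb D}\). The
tangent space of that space is the image of \(\Lie G_{\mathbb D}\) in
\(\Hom(\cF,\cH/\cF)\), which consists of the alternating forms.

The complete local ring of \(\cZ\) at \(z\) is reduced and flat over \(\oo\), so
the lifts are dense in its spectrum. Thus the completion of \(\cZ\) at \(z\)
lies in Faltings' space.
\end{proof}

\subsection{The singular locus}

\begin{Prop}\label{prop:herm}
The scheme \(\cX^\circ_s\) is smooth outside a closed subset of dimension at
most \(n^2-4\).
\end{Prop}

\begin{proof}
The fibre \(\cZ_s\) has pure dimension \(n^2\). Wherever its tangent space has
dimension at most \(n^2\), the scheme \(\cZ\) is smooth and agrees with
\(\cX^\circ\). If \(p\) is unramified in \(K\), then \(\cF\) is the sum of two
eigenspaces of dimension \(n\). By \eqref{eq:theta}, \(\theta\) is a pairing
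between them, so \(\cZ\) is smooth.

Let \(p\) be ramified, and let \(\pi\) be a uniformizer of \(\cO_K\otimes\Z_p\).
Then \(\cO_K\otimes\F=\F[\pi]/(\pi^2)\) and \(\overline\pi=-\pi\) in this ring.
The Dieudonn\'e module is free over the discrete valuation ring
\(\cO_K\otimes W(\F)\), so \(\cH\) is free over \(\F[\pi]/(\pi^2)\). Choose a basis
\[
 x_1,\dots,x_i,\quad\pi x_1,\dots,\pi x_i,\quad y_1,\dots,y_{2j}
 \qquad(i+j=n)
\]
of \(\cF\) with \(\pi y_c=0\). The space \(\cF\cap\pi\cH\) is spanned by the
\(\pi x_a\) and the \(y_c\), and has dimension \(n+j\).

We claim that \(j\) is even. Lift \(z\) to a ring of integers containing
\(\cO_K\). The de Rham cohomology of the lift carries the nondegenerate
quadratic form \(b(x,x)/2\), by Lemma~\ref{lem:even}. The Hodge filtration and
the kernel of \(\pi\otimes1-1\otimes\pi\) are maximal isotropic direct summands,
and they reduce to \(\cF\) and \(\pi\cH\). In characteristic 0 they meet in
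dimension \(n\), because the signature is \((n,n)\). The dimension of the
intersection of two maximal isotropic summands has constant parity. Hence
\(n+j\equiv n\pmod2\).

Consider the alternating forms which satisfy \eqref{eq:theta} and vanish on
\((\cF\cap\pi\cH)^2\). They are determined by the alternating matrix
\(\theta(x_a,x_b)\), the symmetric matrix \(\theta(x_a,\pi x_b)\), and the matrix
\(\theta(x_a,y_c)\). So they form a space of dimension at most
\[
 i(i-1)/2+i(i+1)/2+2ij=n^2-j^2.
\]
If \(j=0\), the vanishing condition follows from \eqref{eq:theta}, and \(\cZ\) is
smooth at \(z\).

Now let \(T\subset\cZ_s\) be a smooth subvariety on which \(j\) is constant. On
\(T\) the subbundle \(\pi\cH\) is isotropic and stable under the Gauss--Manin
connection. Hence \(b(\nabla x,y)=0\) for local sections \(x,y\) of the subbundle
\(\cF\cap\pi\cH\). The tangent vectors of \(T\) therefore satisfy the vanishing
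condition, and \(\dim T\le n^2-j^2\). If \(j\ne0\), this is at most \(n^2-4\).
\end{proof}

By (C1) and Proposition~\ref{prop:herm}, Proposition~\ref{prop:crit} applies
with \(\cX'=\cU=\cX\). This proves Theorem~\ref{thm:main}(1).

\section{The extra components in the orthogonal case}\label{sec:special}

\subsection{Special endomorphisms}

Let \(\cS\) be the integral canonical model, over \(\oo\), of the Shimura variety
of level \(N\) for \(\mathrm{GSpin}(\widetilde M)\). It is smooth of relative
dimension \(d+\rank\Lambda\), and \(\cX^\circ\) is its normalization in \(X\). We
recall the following facts from \cite[\S4]{AGHM} and \cite[\S6]{HM}. They hold
for every \(p\), since \(\widetilde M\) is unimodular.
\begin{enumerate}[(S1)]
\item The abelian scheme \(A\) is defined on \(\cS\). There is a horizontal
subbundle \(\cV\subset\End(H^1_{\mathrm{dR}}(A))\) with a perfect horizontal
bilinear form. The filtration induced on it is
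\(F^1\cV=\omega\subset F^0\cV=\omega^\perp\subset\cV\), where \(\omega\) is a line
bundle. The connection identifies the tangent bundle of \(\cS\) with
\(\Hom(\omega,\omega^\perp/\omega)\).
\item The action of \(\omega\) gives an isomorphism
\(\omega\otimes\Lie A^\vee\simeq(\Lie A)^\vee\). Taking determinants, we have
\(\cL\simeq\omega^\kappa\) on \(\cX^\circ\).
\item For \(T\to\cS\) there is a saturated subgroup \(V(A_T)\subset\End(A_T)\) of
\emph{special} endomorphisms. The property of being special depends only on
the geometric fibres. A special \(x\) gives a horizontal section of \(\cV\)
lying in \(\omega^\perp\), and \(Q(x)=x\circ x\) is a positive definite integral
quadratic form.
\item For \(m>0\), the special endomorphisms with \(Q(x)=m\) are classified by a
finite unramified \(\cS\)-scheme \(\cZ(m)\). It is flat over \(\oo\), and \'etale
locally on source and target it is a Cartier divisor in \(\cS\).
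\end{enumerate}
Left multiplication on \(H\) gives an isometric embedding
\(\Lambda\subset V(A_{\cX^\circ})\).

The obstruction in the next lemma is that of \cite[\S6]{HM}. We need its
additivity.

\begin{Lem}\label{lem:ob}
Let \(T\subset T'\) be \(\cS\)-schemes, with \(T\) defined by an ideal \(I\) of
square zero. There is a group homomorphism
\[
 \ob\colon V(A_T)\longrightarrow\Hom(\omega|_T,I),
\]
functorial in \((T,T')\), such that \(x\) extends to \(T'\) if and only if
\(\ob(x)=0\).
\end{Lem}

\begin{proof}
The usual obstruction to extending an endomorphism is a section of
\(\Lie A\otimes\Lie A^\vee\otimes I\). It is additive and functorial. By (S1),
\(\omega^{-1}=\cV/\omega^\perp\) is a subbundle of \(\Lie A\otimes\Lie A^\vee\).
We must show that the obstruction of a special \(x\) lies in
\(\omega^{-1}\otimes I\). By functoriality it suffices to treat \(T=\cZ(m)\)
inside its first order neighbourhood in \(\cS\). Then \(I\) is invertible on
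\(T\), and \(T\) is flat, so we may pass to the generic fibre. There the
obstruction is the class modulo \(F^0\) of the horizontal extension of the
de Rham realization of \(x\). This extension lies in \(\cV\).
\end{proof}

\subsection{The divisors \(D_a\)}

Let \(a\in\Lambda/p\Lambda\) be nonzero, and let \(\lambda\in\Lambda\) represent
it. Define \(D_a\subset\cX^\circ\) to be the closed subscheme over which
\(\lambda\) kills \(A[p]\). Equivalently, it is the largest subscheme over which
\(\lambda/p\) is an endomorphism of \(A\). That endomorphism is special by (S3).
The generic fibre of \(D_a\) is empty, since \(\lambda\notin pH\). Each \(D_a\) is
stable under \(\Gamma\), since \(\Gamma\) commutes with \(\Lambda\).

Let \(\mathfrak r\) be the radical of the bilinear form on \(\Lambda/p\Lambda\).
If \(D_a\ne\emptyset\), then \((\lambda/p,\Lambda)\subset\Z\), so
\(a\in\mathfrak r\). Since \(\Lambda^\vee/\Lambda\simeq L^\vee/L\), we have
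\begin{equation}\label{eq:rad}
 \dim_{\F_p}\mathfrak r=\dim_{\F_p}(L^\vee/L)[p]\le d-2.
\end{equation}

\begin{Lem}\label{lem:normal}
The scheme \(D_a\) is a Cartier divisor on \(\cX^\circ\). If \(I_a\) is its ideal,
then \(\ob(\lambda/p)\colon\omega|_{D_a}\to I_a/I_a^2\) is an isomorphism. In
particular, \(\omega(D_a)\) is trivial on \(D_a\).
\end{Lem}

\begin{proof}
The image of \(\ob(\lambda/p)\) defines a subscheme between \(D_a\) and its first
order neighbourhood. By Lemma~\ref{lem:ob}, \(\lambda/p\) extends to this
subscheme, which must therefore be \(D_a\). So the map is surjective, and
\(I_a\) is locally principal by Nakayama's lemma. As \(\cX^\circ\) is integral
and \(I_a\ne0\), the ideal is invertible. A surjection of line bundles is an
isomorphism.
\end{proof}

\begin{Lem}\label{lem:cusp}
No \(D_a\) contains the generic point of \(X_\infty\).
\end{Lem}

\begin{proof}
Consider the semi-abelian extension of \(A\) over the ring \eqref{eq:cusp}. Its
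closed fibre is a torus with cocharacter group \(H_0=eH\), on which \(\lambda\)
acts by left multiplication. If \(\lambda/p\) is an endomorphism at the generic
point of \(X_\infty\), it extends over the normal domain
\(R_\infty/\mathfrak pR_\infty\). Hence \(\lambda e\in pH\). Since \(\lambda\)
anticommutes with \(f\), we get
\[
 \lambda=\lambda(ef+fe)=(\lambda e)f-f(\lambda e)\in pH,
\]
a contradiction.
\end{proof}

\begin{Rem}\label{rem:nonmax}
Some \(D_a\) is nonempty exactly when \(L\) is not maximal at \(p\). Indeed, if
\(D_a\ne\emptyset\), then \(\lambda/p\) is an isotropic element of order \(p\) in
the discriminant form. Conversely, let \(\mu\in L^\vee\) have order \(p\) modulo
\(L\), with \(Q(\mu)\in\Z\). The primitive isotropic vector
\(e'=p(\mu+e-Q(\mu)f)\) is congruent modulo \(p\widetilde M\) to some
\(\lambda\in\Lambda\setminus p\Lambda\). At the cusp \(e'\), the action of
\(\lambda\) is divisible by \(p\) on the cocharacter group \(e'H\) and on the
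period lattice \(H/e'H\). So \(\lambda/p\) respects the periods of Mumford's
construction up to \(p\)-th roots of unity, and these are trivial in
characteristic \(p\). The component through this cusp therefore lies in the
closure of \(D_a\). By Lemma~\ref{lem:cusp}, \(\cX_s\) is then reducible.
\end{Rem}

\subsection{Smoothness away from the divisors}

The following argument adapts one which Ogus~\cite{Ogus} used for K3 surfaces.

\begin{Prop}\label{prop:smooth}
The scheme \(\cX^\circ_s\setminus\bigcup_aD_a\) is smooth outside a closed subset
of dimension at most \(d-3\).
\end{Prop}

\begin{proof}
Let \(\cZ\to\cS\) classify isometric embeddings \(\Lambda\to V(A)\). It is finite
and unramified, and \(X\) is a connected component of \(\cZ_E\)
\cite[\S2.3]{HM2}. Thus \(\cX^\circ\) is the normalization of the closure of
\(X\) in \(\cZ\). Let \(z\in\cZ(\F)\) be the image of a point outside all \(D_a\),
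and put
\[
 P_0=\ker(\Lambda\otimes\F\to\cV_z),\qquad
 P_1=\ker(\Lambda\otimes\F\to\omega_z^\perp/\omega_z).
\]
A tangent vector of \(\cZ_s\) is a map \(\omega_z\to\omega_z^\perp/\omega_z\) whose
image is orthogonal to \(\Lambda\). If \(P_1=0\), these maps form a space of
dimension \(d\). Since \(z\) lies in the closure of \(X\), the scheme \(\cZ\) is
then smooth at \(z\) and agrees with \(\cX^\circ\) there.

Suppose that \(P_1\ne0\). We claim that \(P_0\ne P_1\). Let \(\mathbb D\) be the
Dieudonn\'e module of \(A_z\), with Frobenius \(\Phi\), and let \(\sigma\) be the
Frobenius of \(W(\F)\). The Hodge filtration is
\(p\Phi^{-1}\mathbb D/p\mathbb D\). If \(u\in\Lambda\otimes W(\F)\) lifts an
element of \(P_0\), then \(u\mathbb D\subset p\mathbb D\). Hence
\(\sigma^{-1}(u)=\Phi^{-1}u\Phi\) maps \(\mathbb D\) into
\(p\Phi^{-1}\mathbb D\), and maps \(p\Phi^{-1}\mathbb D\) into \(p\mathbb D\). Its
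reduction therefore lies in \(F^1\cV_z=\omega_z\). This shows that
\(\sigma^{-1}P_0\subset P_1\). If \(P_0=P_1\), this nonzero space is defined over
\(\F_p\). Then some \(\lambda\in\Lambda\setminus p\Lambda\) kills
\(\mathbb D/p\mathbb D\), and hence kills \(A_z[p]\). This contradicts the choice
of \(z\) and proves the claim.

Let \(T\subset\cZ_s\) be a smooth subvariety consisting of such points, with
\(\dim P_0\) constant. The image \(\mathcal W\) of \(\Lambda\otimes\cO_T\) in
\(\cV\) is a horizontal subbundle. It is orthogonal to \(\omega\), and it contains
\(\omega\) by the claim. So \(\omega\) lies in the horizontal subbundle
\(\mathcal W\cap\mathcal W^\perp\), which is the image of
\(\mathfrak r\otimes\cO_T\). By (S1) the tangent bundle of \(T\) embeds in
\(\Hom(\omega,(\mathcal W\cap\mathcal W^\perp)/\omega)\). Now \eqref{eq:rad} gives
\(\dim T\le d-3\).
\end{proof}

\section{Construction of new forms and generation in the orthogonal case}\label{sec:forms}

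\subsection{The divisors at the boundary}

\begin{Lem}\label{lem:boundary}
Let \(D\) be an effective Weil divisor on \(\cX\) supported in \(\cX_s\), and let
\(Y\) be a boundary stratum. There are an integer \(m>0\) and a Cartier divisor
\(D_Y\) on \(Y\) with the following property. At each closed point \(x\in Y_s\), a
homomorphism \(\cO_{Y,x}\to\widehat\cO_{\cX,x}\), independent of \(D\), carries a
local equation of \(D_Y\) to a local equation of \(mD\). In particular, \(mD\) is
Cartier along \(Y\).
\end{Lem}

\begin{proof}
Suppose first that \(Y=\Spec\oo\). By (C2), \(\cX^\tor_s\) is normal along the
preimage of \(x\), and this preimage is connected. So only one component of
\(\cX_s\) passes through \(x\), and near \(x\) the divisor \(D\) is a multiple of the
special fibre.

Now let \(Y\), \(C\) and \(P\) be as in (C3). We show that all fibres of \(C\to Y\)
are irreducible of dimension \(d-2\). Take a finite normal cover \(Y'\to Y\) over
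whose generic fibre \(C_E\) becomes an abelian scheme. Let \(C'\) and \(P'\) be the
base changes to \(Y'\). Since \(Y\) is normal, \(Y'\to Y\) is universally open, so
\(C'_E\) is dense in \(C'\). By Poincar\'e reducibility there is a surjective
homomorphism \(h\colon P'_E\to C'_E\). Its composite with \(C'_E\to P'_E\) is an
endomorphism followed by a torsion translation. Both extend over \(Y'\). As
\(P'\) is normal and \(C'\to P'\) is finite, \(h\) extends to a morphism
\(P'\to C'\). This is proper and dominant, hence surjective. Thus each geometric
fibre of \(C\to Y\) is the image of an abelian variety. It is also finite and
surjective over a translate of the image of the extended endomorphism, whose
dimension is constant. This proves the assertion about fibres.

It follows that the components of \(C_s\) are the preimages of the components
of \(Y_s\). By (C3) the completion of \(\cX^\tor\) along \(C\) is locally given by
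\(\cO_C[[q]]\). The minimal primes over \(p\) in this ring come from \(\cO_C\).
Hence on this completion the strict transform of \(D\) is the pullback of a
vertical divisor on \(C\), and so of a vertical \(\Q\)-divisor on \(Y\). Every Weil
divisor on \(Y\) has a Cartier multiple, because \(Y\) is a normal arithmetic
surface and \(\oo\) has finite residue field \cite[\S\S2--3]{MB}. This gives
\(m\) and \(D_Y\).

Finally, an element of \(\cO_{Y,x}\) pulls back to a function on the completion
of \(\cX^\tor\) along the fibre over \(x\). By the theorem on formal functions it
defines an element of \(\widehat\cO_{\cX,x}\). For a local equation of \(D_Y\),
this element has divisor \(mD\), as we have just checked on \(\cX^\tor\).
\end{proof}

Replace \(\cL\) by a power. By Lemmas~\ref{lem:normal} and~\ref{lem:boundary}, we
may assume that for every \(a\) the closure of \(\kappa D_a\) is a Cartier divisor
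\(\Delta_a\) on \(\cX\), and that its local equations at the boundary come from
Cartier divisors on the strata.

\subsection{Forms with prescribed poles}

Let \(w\) be a local generator of \(\omega\) near a point of \(D_a\). We write
\(f_a\in I_a\) for a lift of \(\ob(\lambda/p)(w)\). It is a local equation of
\(D_a\). The sections \(w/f_a\) glue to a trivialization of \(\omega(D_a)\) on
\(D_a\).

\begin{Prop}\label{prop:forms}
There is an integer \(m>0\) such that \(\cL^m\) is very ample and the following
holds, with \(k=\kappa m\). For each \(a\) with \(D_a\ne\emptyset\) there is a
section
\[
 F_a\in H^0\bigl(\cX,\cL^m(m\Delta_a)\bigr)
\]
which vanishes nowhere on \(\Delta_a\). Near a point \(x\in D_a\) it has the form
\begin{equation}\label{eq:leading}
 F_a=u_a\,(w/f_a)^k,\qquad u_a(x)=1.
\end{equation}
\end{Prop}

By Lemmas~\ref{lem:gauss} and~\ref{lem:cusp}, \(F_a\) is a holomorphic modular
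form of weight \(k\) on \(\Gamma'\) with Fourier coefficients in \(\oo\). Its poles
lie entirely in characteristic \(p\).

\begin{proof}
We follow Artin's argument for contracting curves~\cite{Artin}. Write
\(\Delta=\Delta_a\) and \(\cN=\cL(\Delta)\). Let \(T\) be the normalization of a
reduced component of \(\Delta\). It is projective of dimension \(d\), and the
boundary has codimension at least 2 in it. Away from the boundary \(\cN|_T\) is
trivial, by (S2) and Lemma~\ref{lem:normal}. Hence \(\cN|_T\) is trivial. For
each \(i>0\), the bundle \(\cN|_{i\Delta}\) is thus numerically trivial on a
projective scheme over a finite ring. It therefore has finite order.

By Serre vanishing there is \(i_0>0\) such that
\(H^1(\Delta,\cN^l\otimes\cL^i)=0\) for all \(i\ge i_0\) and all \(l\), since only
finitely many bundles \(\cN^l|_\Delta\) occur. Choose \(m\ge i_0\) such that
\(\cN^m\) is trivial on \(i_0\Delta\) and \(H^1(\cX,\cL^m)=0\). We have
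\(\cN^m(-m\Delta)=\cL^m\), and there are exact sequences
\[
 0\to\cN^m(-(i+1)\Delta)\to\cN^m(-i\Delta)\to
 (\cN^{m-i}\otimes\cL^i)|_\Delta\to0 .
\]
Descending induction on \(i\) gives \(H^1(\cX,\cN^m(-i_0\Delta))=0\). So a
trivialization of \(\cN^m\) on \(i_0\Delta\) lifts to a section \(F_a\) on \(\cX\).

On each \(T\) the function \(u_a\) is a unit away from the boundary. It extends to
\(T\) by normality, so it is a nonzero constant in a finite field. After
replacing the \(F_a\) by suitable powers, all these constants are 1, all the
\(F_a\) have the same weight, and \(\cL^m\) is very ample.
\end{proof}

\subsection{Contracting the extra components}

Let \(s_0,\dots,s_r\) be a basis of \(H^0(\cX,\cL^m)\). Consider the rational map
\[
 \psi=(s_0:\dots:s_r:(F_a)_a)
\]
from \(\cX\) to a projective space over \(\oo\). Let \(\cX'\) be the normalization
of the closure of its image, and let \(\cL'\) be the pullback of \(\cO(1)\). Put
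\(\cU=\cX\setminus\bigcup_a\Delta_a\).

On the affine open set \(\{s_i\ne0\}\) of \(\cX\), the function \(F_a/s_i\) is the
inverse of a local equation of \(m\Delta_a\) near \(\Delta_a\), and is regular
elsewhere. Adjoining these functions to the coordinate ring therefore removes
exactly the \(\Delta_a\). So \(\psi\) identifies \(\cU\) with the open subset of
\(\cX'\) on which some \(s_i\) is nonzero, and \(\cL'=\cL^m\) there.

\begin{Prop}\label{prop:contract}
The complement \(\cX'\setminus\cU\) has dimension at most \(\max\{d-3,1\}\).
\end{Prop}

\begin{proof}
Normalization is finite, so we may work in projective space. The closure of
the graph of \(\psi\) is the blow-up of \(\cX\) along the fractional ideal
\(\cO_{\cX}+\sum_a\cO_{\cX}(m\Delta_a)\). We bound the image of its part lying
over \(\bigcup_a\Delta_a\).

\textit{Boundary points.}
Along a stratum \(Y\), this ideal is extended from a fractional ideal on \(Y\),
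in the sense of Lemma~\ref{lem:boundary}. So the fibre of the blow-up over a
closed point of \(Y_s\) embeds in the corresponding fibre of a blow-up of \(Y\).
Since \(\dim Y\le2\), the preimage of \(Y_s\) has dimension at most 1.

\textit{Interior points.}
Take a closed point of the blow-up lying over \(x\in\bigcup_aD_a\). By flatness
it lifts to a point with values in a discrete valuation ring \(\oo'\) of
characteristic 0 and residue field \(\F\). Let \(\varpi\) be a uniformizer, and
define \(\nu(a)\) by \(I_a\oo'=(\varpi^{\nu(a)})\). These integers are finite.
Let \(\nu>0\) be their maximum, and put
\[
 S=\{0\}\cup\{a\mid\nu(a)=\nu\}.
\]
A class lies in \(S\) exactly when it kills \(A[p]\) over \(\oo'/\varpi^\nu\). Hence
\(S\) is a subgroup of \(\mathfrak r\).

Apply Lemma~\ref{lem:ob} to \(\oo'/\varpi^{\nu+1}\to\oo'/\varpi^\nu\). The map
\(\lambda\mapsto\varpi^{-\nu}\ob(\lambda/p)(w)\) is additive on the preimage of
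\(S\) in \(\Lambda\), and it vanishes on \(p\Lambda\). It defines a homomorphism
\(t\colon S\to\F\). For nonzero \(a\in S\), functoriality shows that \(t(a)\) is the
residue of the unit \(\varpi^{-\nu}f_a\).

Multiply the coordinates of \(\psi\) by \(\varpi^{\nu k}w^{-k}\) and reduce modulo
\(\varpi\). By \eqref{eq:leading}, the coordinate \(F_a\) becomes \(t(a)^{-k}\) for
nonzero \(a\in S\). All other coordinates become 0. So the image point depends
only on \(S\) and on \(t\) up to a scalar. There are finitely many \(S\), and \(t\)
is determined by its values on a basis. By \eqref{eq:rad} these image points
lie in a set of dimension at most \(\dim\mathfrak r-1\le d-3\).
\end{proof}

\subsection{Completing the proof}

The open set \(\cU\) is stable under \(\Gamma\). It contains the generic fibres,
and it contains the generic point of \(X_\infty\) by Lemma~\ref{lem:cusp}. The
singular locus of \(\cX'_s\) lies in the union of three sets: the complement of
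\(\cU\), the boundary of \(\cU_s\), and the exceptional set of
Proposition~\ref{prop:smooth}. Their dimensions are at most
\(\max\{d-3,1\}\), \(1\) and \(d-3\). Since \(d\ge3\), all three are at most \(d-2\).
Proposition~\ref{prop:crit} now gives Theorem~\ref{thm:main}(2).
\hfill\qedsymbol

\section{Integral lifts and reduction modulo \(p\)}\label{sec:app}

\subsection{Denominators of Hermitian lifts}

Let \(B^{\mathrm S}\) be the ring of Siegel modular forms of degree \(n\) and
level 1 with integral coefficients. Restriction to symmetric matrices gives
\(\rho\colon B(K,n)\to B^{\mathrm S}\). An integral form which lifts over \(\Q\)
need not lift over \(\Z\). For the symmetric forms over \(\Q(i)\), Igusa's form
\(X_{10}\) must first be multiplied by 6 \cite[\S4.5]{K2}. Such multipliers are
always bounded independently of the weight.

\begin{Cor}\label{cor:lift}
For every \(K\) and \(n\ge2\) there is an integer \(c>0\) with the following
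property. If \(F\in B^{\mathrm S}\) is the restriction of a Hermitian modular
form, then \(cF\) is the restriction of a Hermitian modular form with integral
Fourier coefficients.
\end{Cor}

\begin{proof}
Over the Siegel half-space of degree \(n\), the family \(A\) is
\(A_0\otimes_\Z\cO_K\), where \(A_0\) is the universal family. So the embedding of
Section~\ref{sec:embed} induces a morphism of Siegel moduli stacks over \(\Z\),
which extends to a finite morphism of minimal compactifications. By
\cite[V.2]{FC}, \(B^{\mathrm S}\) is a finite module over
\(\rho(B^{\mathrm{res}})\), and hence over \(B=B(K,n)\). The ring \(B\) is
noetherian by Theorem~\ref{thm:main}. Thus the \(\Z\)-torsion submodule of
\(B^{\mathrm S}/\rho(B)\) is finitely generated over \(B\), and one integer \(c\)
kills it. By Lemma~\ref{lem:gauss}(3), the class of \(F\) lies in this submodule.
\end{proof}

\subsection{The rings of Fourier expansions modulo \(p\)}

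Let \(B\) be \(B(K,n)\) or \(B(L)\). Let \(\widetilde B_p\) be the ring of Fourier
expansions of its elements modulo \(p\), in which the weight is forgotten.

\begin{Cor}
For every prime \(p\), the rings \(B/pB\) and \(\widetilde B_p\) are finitely
generated domains over \(\F_p\). Their Krull dimensions are \(d+1\) and \(d\).
\end{Cor}

\begin{proof}
Both rings are quotients of \(B\), so they are finitely generated. They are
domains because \(v\) is multiplicative. The graded ring \(B/pB\) has the Hilbert
function of \(B\otimes\C\), and hence has dimension \(d+1\). Choose \(d+1\)
algebraically independent elements of the same weight in it. No nonzero
homogeneous element maps to zero in \(\widetilde B_p\), so their \(d\) ratios stay
algebraically independent. Thus \(\dim\widetilde B_p\ge d\).

A power of the Hasse invariant lifts to an integral Siegel modular form of
degree \(g\). Its restriction \(F\in B\) has positive weight and satisfies
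\(F\equiv1\pmod p\). So \(F-1\) is a nonzero element of the kernel of
\(B/pB\to\widetilde B_p\), and \(\dim\widetilde B_p\le d\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHM} F. Andreatta, E. Goren, B. Howard and K. Madapusi Pera,
Faltings heights of abelian varieties with complex multiplication,
Ann. of Math. 187 (2018).

\bibitem{Artin} M. Artin, Some numerical criteria for contractability of curves
on algebraic surfaces, Amer. J. Math. 84 (1962).

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of Abelian
Varieties}, Springer, 1990.

\bibitem{GH} V. Gritsenko and K. Hulek, Minimal Siegel modular threefolds,
Math. Proc. Cambridge Philos. Soc. 123 (1998).

\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux} (SGA 2),
North-Holland, 1968.

\bibitem{HM} B. Howard and K. Madapusi Pera, Arithmetic of Borcherds products,
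Ast\'erisque 421 (2020).

\bibitem{HM2} B. Howard and K. Madapusi, Kudla's modularity conjecture on
integral models of orthogonal Shimura varieties, arXiv:2211.05108.

\bibitem{Igusa} J. Igusa, On the ring of modular forms of degree two over
\(\Z\), Amer. J. Math. 101 (1979).

\bibitem{K1} T. Kikuta, A ring of symmetric Hermitian modular forms of degree 2
with integral Fourier coefficients, Abh. Math. Semin. Univ. Hambg. 89 (2019).

\bibitem{K2} T. Kikuta, A ring of symmetric Hermitian modular forms of degree 2
with integral Fourier coefficients II, arXiv:2611.29098.

\bibitem{KN} T. Kikuta and S. Nagaoka, On Hermitian modular forms mod \(p\),
J. Math. Soc. Japan 63 (2011).

\bibitem{KMP} W. Kim and K. Madapusi Pera, 2-adic integral canonical models,
Forum Math. Sigma 4 (2016); arXiv:1512.02540.

\bibitem{Kisin} M. Kisin, Integral models for Shimura varieties of abelian
type, J. Amer. Math. Soc. 23 (2010).

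\bibitem{Lan} K.-W. Lan, \emph{Arithmetic Compactifications of PEL-Type Shimura
Varieties}, Princeton University Press, 2013.

\bibitem{Loo} E. Looijenga, Compactifications defined by arrangements II:
locally symmetric varieties of type IV, Duke Math. J. 119 (2003).

\bibitem{MP} K. Madapusi Pera, Toroidal compactifications of integral models of
Shimura varieties of Hodge type, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem{Mad} K. Madapusi, Connected components of special cycles on Shimura
varieties, arXiv:2505.02084.

\bibitem{MB} L. Moret-Bailly, Groupes de Picard et probl\`emes de Skolem I,
Ann. Sci. \'Ec. Norm. Sup\'er. 22 (1989).

\bibitem{Nik} V. V. Nikulin, Integral symmetric bilinear forms and some of
their applications, Math. USSR Izv. 14 (1980).

\bibitem{Ogus} A. Ogus, Supersingular K3 crystals, Ast\'erisque 64 (1979).

\bibitem{PR} G. Pappas and M. Rapoport, Local models in the ramified case III:
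unitary groups, J. Inst. Math. Jussieu 8 (2009).

\bibitem{Shi} G. Shimura, \emph{Arithmeticity in the Theory of Automorphic
Forms}, American Mathematical Society, 2000.

\end{thebibliography}

\end{document}
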